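# Equivariant log concavity of the Whitehouse representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matherne, Miyata, Proudfoot and Ramos conjectured that the Whitehouse representations of $S_n$ form a strongly equivariantly log concave sequence, and checked this in degrees at most 14. We prove their conjecture for all large $n$ in every degree $m\ge n$, which is about half of all degrees. We also reduce the full conjecture to finitely many explicit inequalities, without completing that finite check. The proof splits the tensor square into forests and leafless cores. The forests are handled exactly, by a pencil of free Lie algebras built from fermionic diagonal coinvariants, and the cores by character estimates.

## 1. Introduction

### 1.1. Motivation

Whitehouse [W] lifted the Eulerian representations of $S_{n-1}$ to $S_n$. Up to reindexing and a sign twist, her lifts are the spaces
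$$D_n^i=H^{2i}\big(\mathrm{Conf}_n(SU_2)/SU_2;\mathbb C\big),$$
as shown by Early–Reiner [ER]. They are the model for Brauner's Type $B$ construction [B]. Pagaria [P] proved that they are also the graded pieces of the Artinian reduction $M_n$ of the Type $A$ Orlik–Terao algebra.

The graded dimension of $D_n$ is $(1+q)(1+2q)\cdots(1+(n-2)q)$, so the dimensions are log concave. The following conjecture asks for the same inequalities between representations.

**Conjecture 1.1** (Matherne–Miyata–Proudfoot–Ramos [MMPR]). *For all $n$ and all $a\ge b\ge1$, there is an embedding of $S_n$-representations*
$$D_n^{a+1}\otimes D_n^{b-1}\hookrightarrow D_n^a\otimes D_n^b.\tag{1.1}$$

The *degree* of (1.1) is $a+b$, and it ranges up to $2n-4$. The case $b=1$ holds because $D_n$ is generated in degree one.

Conjecture 1.1 is one of a family that began with Gedeon–Proudfoot–Young [GPY]. It implies the corresponding statements for $M_n$ and for the Eulerian representations. In [MMPR] it is verified by computer in degrees at most 14. Homan [H] reached degree 19 for Euclidean configuration spaces, using an $\mathrm{FI}^\sharp$-structure that $D_n$ does not have. These methods need a separate computation in each degree.

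### 1.2. Main results

Let $D_n(q)$ be the graded Frobenius characteristic. Conjecture 1.1 says that the Kronecker product $D_n(q)*D_n(t)$ is *positive*, meaning that it is the character of a representation of $GL_2\times S_n$. In Section 3 we define explicit series $Z$, $\mathcal P$ and $Q=\sum_kQ_k$ with
$$D(q)*D(t)=\mathcal P+Q\cdot\mathrm{Exp}(Z),\qquad D=\sum_nD_n.\tag{1.2}$$

**Theorem 1.2.** *The series $Z$ and $\mathcal P$ are positive, and $Q_k$ is positive for all sufficiently large $k$.*

**Theorem 1.3.** *There is an integer $N$ with the following properties.*

1. *The embedding (1.1) exists whenever $n\ge N$ and $a+b\ge n$.*
2. *If $Q_k$ is positive for every $k<N$, then Conjecture 1.1 holds for all $n$ in all degrees.*

*Moreover, (1.1) holds for $b=2$ and all $a$ and $n$.*

By [P], the same statements hold for $M_n$. The dimensions of $D_n$ peak near degree $n-\log n$, so part (1) covers the range containing almost all of $D_n\otimes D_n$.

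We fall short of the full conjecture. We have not computed $N$, and we verify the hypothesis of part (2) only for $k\le6$.

### 1.3. Outline of the paper

- Section 2 fixes notation and recalls the character of $D_n$.
- Section 3 constructs the decomposition (1.2).
- Section 4 realizes $Z$ as a Lie algebra and proves that $\mathcal P$ is positive.
- Section 5 proves that $Q_k$ is eventually positive.
- Section 6 deduces Theorem 1.3 and lists open questions.

## 2. Background

### 2.1. Positivity

We identify virtual representations of symmetric groups with symmetric functions. Brackets denote plethysm, with $p_d[q]=q^d$ and $p_d[t]=t^d$, and $\mathrm{Exp}(f)=\sum_jh_j[f]$. Put
$$x=p_1,\qquad u=q+t,\qquad\beta=qt,\qquad\sigma_{a,b}=s_{(a,b)}(q,t).$$

The *arity* of a term is its degree as a symmetric function. Its *weight* is its degree in $q,t$, and its *excess* is its weight minus its arity. We write $X_n$ for the part of $X$ of arity $n$.

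If $X$ is symmetric in $q,t$, let $X^{(a,b)}$ be the coefficient of $\sigma_{a,b}$. This is also the coefficient of $q^at^b$ in $(1-t/q)X$. For example,
$$(D_n(q)*D_n(t))^{(a,b)}=D_n^a\otimes D_n^b-D_n^{a+1}\otimes D_n^{b-1}.$$

Write $X\ge0$ if $X$ is a nonnegative combination of the products $\sigma_{a,b}s_\lambda$, and write $|X|\le Y$ if $Y\pm X\ge0$. Such inequalities may be multiplied. For $i>j$ we have
$$|p_\mu|\le x^{|\mu|},\qquad|q^it^j+q^jt^i|\le u^{i-j}\beta^j,\qquad\sigma_{i,j}\le u^{i-j}\beta^j.\tag{2.1}$$

### 2.2. The character of the Whitehouse representations

Let
$$L=\sum_n\mathrm{Lie}_n=-\sum_d\frac{\mu(d)}d\log(1-p_d),$$
so that $\mathrm{Exp}(-L)=1-x$. With the convention $D_0=1/(1-q)$, Pagaria's generating function [P] is
$$D(q)=\frac{1-qx}{1-q}\,\mathrm{Exp}(q^{-1}L[qx])=\frac{1-qx}{1-q}\prod_{d\ge1}(1-q^dp_d)^{-M_d},\tag{2.2}$$
where $M_d=\frac1d\sum_{e\mid d}\mu(d/e)q^{-e}$. Define $\bar D$, $\delta_m$ and $c_{d,m}$ by
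$$\bar D(q)=\frac{D(q)}{\mathrm{Exp}(x)}=\Big(\sum_m\delta_m\frac{x^m}{m!}\Big)\prod_{d\ge2}\Big(\sum_mc_{d,m}\frac{p_d^m}{d^mm!}\Big),$$
with $\delta_0=1/(1-q)$ and $c_{d,0}=1$. Differentiating each factor gives
$$\delta_{m+1}=q(m-1)\delta_m+qm\,\delta_{m-1},\tag{2.3}$$
$$c_{d,m+1}=\Big(\sum_{e\mid d,\,e<d}\mu(d/e)q^{d-e}+mdq^d\Big)c_{d,m}+mdq^dc_{d,m-1}.\tag{2.4}$$
In particular $\bar D_m$ is divisible by $q^{\lceil m/2\rceil}$, and $c_{d,m}$ has degree at most $dm$.

### 2.3. Bundles on the projective line

Let $U=\mathbb C^2$, and let $\mathcal T\subset U$ be the tautological line bundle on $\mathbb P^1$. The *character* of a $GL_2$-equivariant bundle is that of its fiber at the torus-fixed point where $\mathcal T$ has character $t$ and $U/\mathcal T$ has character $q$.

Write $E\le k$ if $E$ is a sum of line bundles of degree at most $k$. This property passes to subbundles and extensions, and the bounds add under tensor product. Put
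$$\psi(f)=\frac{qf(t,q)-tf(q,t)}{q-t}.$$
If $E$ has character $f$, then localization identifies $\psi(f)$ with $H^1(E\otimes\Omega^1)-H^0(E\otimes\Omega^1)$. Therefore
$$E\le1\quad\Longrightarrow\quad\psi(f)\ge0.\tag{2.5}$$
The same holds for bundles that also carry a symmetric group action.

## 3. Forests and cores

A pair of permutations determines a bipartite graph whose vertices are their cycles. Pruning leaves, as in Wright's enumeration of graphs [Wr], separates the tree components from a leafless core. We carry this out on characters.

Let $w$ be the series in $x$ satisfying $w=x(1+qw)(1+tw)$, and put $w_d=p_d[w]$. Define
$$Z=\sum_{d\ge1}\frac{\mu(d)}d\Big(\frac{\log(1+q^dw_d)}q+\frac{\log(1+t^dw_d)}t\Big)-w,$$
$$\Xi=\frac xw\,\big(\bar D(q)*\bar D(t)\big)[w].$$
Every term of $Z$ has excess $-1$, and every term of $\Xi$ has nonnegative excess.

**Lemma 3.1.** *We have $D(q)*D(t)=\Xi\cdot\mathrm{Exp}(Z)$. Also*
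$$\mathrm{Exp}(-qZ)=\frac xw\,(1-t/q)\,\bar D(t/q)[-qw].\tag{3.1}$$

*Proof.* By (2.2), the Kronecker product is a product over $d$. Fix $d$ and put $p=p_d$. On series in $p$, the Kronecker product is
$$\langle F,F'\rangle=F(dp\,\partial_\eta)F'(\eta)\big|_{\eta=0}.$$
For series $A,B$ divisible by $p$, Taylor's formula gives
$$\langle F,F'\rangle=e^{-AB/dp}\,\big\langle F(\xi+A)e^{-B\xi/dp},\ F'(\eta+B)e^{-A\eta/dp}\big\rangle .$$

Here $F(\xi)$ is a power of $1-q^d\xi$, and $F'(\eta)$ is a power of $1-t^d\eta$. Take
$$A=p(1+t^dw_d)=\frac{w_d}{1+q^dw_d},\qquad B=p(1+q^dw_d)=\frac{w_d}{1+t^dw_d}.$$
Put $\bar F(\xi)=e^{-\xi/d}F(\xi)$. Then
$$F(\xi+A)e^{-B\xi/dp}=F(A)\,\bar F\big((1+q^dw_d)\xi\big),$$
and similarly for $F'$. The two rescalings replace $p$ by $w_d$, and $AB/p=w_d$. The product over $d$ of the factors $F(A)F'(B)e^{-w_d/d}$ is $(x/w)\mathrm{Exp}(Z)$. This proves the first claim.

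The definition of $Z$ gives
$$\mathrm{Exp}(-qZ)=\frac1{1+qw}\,\mathrm{Exp}\Big(qw+\frac qtL[-tw]\Big).$$
Comparing with (2.2) proves (3.1). ∎

**Definition 3.2.** Let
$$\mathcal P=\psi\Big(\frac{\mathrm{Exp}((1-t)Z)}{1-t}\Big),\qquad G=\psi\Big(\frac{\mathrm{Exp}(-tZ)}{1-t}\Big),\qquad Q=\Xi-G.$$

Since $\mathcal P=G\cdot\mathrm{Exp}(Z)$, Lemma 3.1 proves (1.2).

**Proposition 3.3.** *If $Q_n^{(a,b)}\ne0$, then $a+b\ge n$ and $a\le n-2$. For $2\le b\le n-2$ we have*
$$Q_n^{(n-2,b)}=D_n^{n-2}\otimes D_n^b.$$

*Proof.* Both $\Xi$ and $G$ have nonnegative excess, so $Q$ does too. In contrast, $\mathcal P$ has negative excess in positive arity, because
$$\frac{\mathrm{Exp}((1-t)Z)-1}{1-t}=\mathrm{Exp}(-tZ)\sum_{j\ge1}(1+t+\dots+t^{j-1})\,h_j[Z].\tag{3.2}$$
It follows that $Q_0=Q_1=0$. For $n\ge2$, the series $Q_n$ is the part of nonnegative excess of
$$D_n(q)*D_n(t)-\sum_{k<n}Q_k\,\mathrm{Exp}(Z)_{n-k}.$$
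The first term has $q$-degree at most $n-2$. By induction, the sum has $q$-degree at most $n-3$. ∎

## 4. A fermionic model for the forests

### 4.1. A pencil of commutative products

For a set $I$ of size $n$, let $W_I\subset\mathbb C^I$ be the sum-zero subspace. The space $U\otimes W_I$ is symplectic. Let
$$\mathcal F_I=\textstyle\bigwedge^{n-1}_{\rm prim}(U\otimes W_I)\otimes(\det W_I)^{-1},$$
where primitive means killed by contraction with the symplectic form.

Up to sign, this is the top degree of the fermionic diagonal coinvariant ring of Kim–Rhoades [KR]. The Motzkin words used below also come from their work. Contraction onto $\bigwedge^{n-3}$ is surjective, so the $GL_2$-character of $\mathcal F_n$ is
$$[z^{n-1}]\,(1-\beta z^2)\big((1+qz)(1+tz)\big)^{n-1}=[x^n]\,w.$$
Its dimension is the $n$th Catalan number.

If $I=J\sqcup K$, then $W_I=W_J\perp W_K\perp\mathbb C\xi$ for a vector $\xi$. For $\mathbf a\in U$, define
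$$\frac f{\omega_J}\cdot_{\mathbf a}\frac g{\omega_K}=\frac{f\wedge g\wedge(\mathbf a\otimes\xi)}{\omega_J\wedge\omega_K\wedge\xi},$$
where $\omega_J$ and $\omega_K$ are volume elements. The result is primitive and does not depend on the choice of $\xi$. Reordering factors changes the numerator and denominator by the same sign, so the product is commutative.

A triple product involves $\mathbf a\xi\wedge\mathbf a\xi'$ divided by $\xi\wedge\xi'$. This is independent of the basis $\xi,\xi'$ of the plane of block-constant vectors, so the product is associative. We obtain equivariant maps $\mathcal T\otimes\mathcal F_J\otimes\mathcal F_K\to\mathcal F_I$.

**Lemma 4.1.** *For $\mathbf a\ne0$, the space $\bigoplus_{n\ge1}\mathcal F_{[n]}$ is a free associative algebra under concatenation by $\cdot_{\mathbf a}$. Its bundle of indecomposables is trivial in arity one, and equals $(U/\mathcal T)\otimes\mathcal F_{n-1}$ in arity $n\ge2$.*

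*Proof.* Complete $\mathbf a$ to a basis $\mathbf a,\mathbf b$ of $U$. Let $\alpha_i$ be the simple roots, and order exterior monomials lexicographically with $\mathbf a\alpha_1>\mathbf b\alpha_1>\mathbf a\alpha_2>\cdots$.

Encode a monomial as a word. Its $i$th letter is *up* if both $\mathbf a\alpha_i$ and $\mathbf b\alpha_i$ occur, and *down* if neither occurs. Otherwise it is a level step colored $\mathbf a$ or $\mathbf b$.

Let $\mathbf 1$ span $\mathcal F_{\{1\}}$, and consider the elements
$$\mathbf 1\cdot_{\mathbf a}g,\qquad\mathbf 1\cdot_{\mathbf b}g,\qquad(\mathbf 1\cdot_{\mathbf b}f)\cdot_{\mathbf a}g.$$
Each $\xi$ occurring here has nonzero $\alpha_1$-coefficient, while $f$ and $g$ do not involve $\alpha_1$. If $f$ and $g$ have leading words $f'$ and $g'$, the three leading words are
$$\mathbf a\,g',\qquad\mathbf b\,g',\qquad\text{up }f'\text{ down }g'.$$
By induction, every two-colored Motzkin word of length $n-1$ occurs. These words are counted by the Catalan number, so our elements span $\mathcal F_n$.

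The algebra is therefore generated by $\mathbf 1$ and $\mathbf 1\cdot_{\mathbf b}\mathcal F$. The series $A=x+qxw$ satisfies $w=A/(1-tA)$. Comparing dimensions shows that these generators are independent and free. ∎

### 4.2. A pencil of free Lie algebras

Put $\mathcal Z_I=\mathrm{Lie}_I\otimes\mathcal F_I$. For each $\mathbf a\in U$, the formula
$$[\ell\otimes f,\ell'\otimes g]=[\ell,\ell']\otimes(f\cdot_{\mathbf a}g)$$
makes $\mathcal Z$ a twisted Lie algebra. These are compatible brackets in the sense of Dotsenko–Khoroshkin [DK]. We pass to ordinary graded Lie algebras by Schur–Weyl duality when convenient.

**Proposition 4.2.** *The character of $\mathcal Z$ is $Z$. In particular $0\le Z\le w$.*

*Proof.* Let $n=dm$. The coefficient of $p_d^m$ in the character of $\mathcal Z_n$ is
$$\frac{\mu(d)}n(-1)^{n-m}\,[z^{n-1}]\Big(\frac1{1+qz}+\frac1{1+tz}-1\Big)\big(1-(-qz)^d\big)^m\big(1-(-tz)^d\big)^m,$$
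and no other power sums occur. Substitute $\zeta=-(-z)^d$. The first fraction then contributes
$$\frac{\mu(d)}n\,q^{d-1}\,[\zeta^{m-1}]\,(1+q^d\zeta)^{m-1}(1+t^d\zeta)^m.$$
By Lagrange inversion, this is the coefficient of $p_d^m$ in $\frac{\mu(d)}{dq}\log(1+q^dw_d)$. The second fraction is symmetric to the first. The term $-1$ contributes only when $d=1$, and there it gives $-w$.

The upper bound follows from $\mathrm{Lie}_n\le x^n$. ∎

**Proposition 4.3.** *For $\mathbf a\ne0$ the Lie algebra $\mathcal Z$ is free. Its bundle of indecomposables $\mathcal Y$ satisfies $\mathcal Y\le1$.*

*Proof.* View $\mathrm{Lie}_I$ inside the span of the linear orders of $I$, and filter $\mathcal Z_I$ by the lexicographically least word that occurs. By the Lyndon basis theorem [R], there is one graded piece $\mathcal F_I$ for each word $\pi$ beginning with $\min I$.

Let $S(\pi)$ be the set of places where $\pi$ can be cut so that the suffix begins with its own minimum. Taking leading words of brackets shows that the graded piece of $\mathcal Y_I$ at $\pi$ is a quotient of
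$$\mathcal G_\pi=\mathcal F_n\Big/\sum_{i\in S(\pi)}\mathcal F_i\cdot\mathcal F_{n-i}.$$

By Lemma 4.1, $\mathcal F_n$ has a basis of words in free generators. Each basis word has a set of cuts between consecutive generators. Call a pair consisting of $\pi$ and a basis word an *atom* if none of these cuts lies in $S(\pi)$. The atoms index a basis of $\bigoplus_\pi\mathcal G_\pi$.

Every pair is uniquely a concatenation of atoms, the first of which contains $\min I$. To see this, repeatedly remove the shortest suffix that starts at a cut and begins with its own minimum. Since $k$ atoms can be arranged in $(k-1)!$ such ways, $\mathcal Z_I$ has the same dimension as the free twisted Lie algebra on the atoms.

But $\mathcal Z$ is generated by lifts of $\mathcal Y$, and $\dim\mathcal Y_I$ is at most the number of atoms. Hence $\mathcal Z$ is free, and the graded pieces of $\mathcal Y_I$ are exactly the $\mathcal G_\pi$.

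Finally, filter $\mathcal G_\pi$ by cut sets. A set of $k$ cuts contributes $\mathcal T^k$ tensored with $k+1$ bundles of indecomposables from Lemma 4.1. Each of those is $\le1$, so the product is $\le1$. ∎

### 4.3. Positivity of the forest part

**Theorem 4.4.** *We have $\mathcal P\ge0$, and $G_n\le0$ for all $n\ge1$.*

*Proof.* Let $Y$ be the character of $\mathcal Y$. The bundle $\mathfrak g=\mathcal T\otimes\mathcal Z$ is a bundle of free Lie algebras with indecomposables $\mathcal T\otimes\mathcal Y$. Hence $\mathrm{Exp}(-tZ)=1-tY$. In positive arity,
$$-G=\sum_{j\ge1}\psi(t^jY),$$
and this is positive by (2.5).

For $\mathcal P$, we first recall a standard computation from the cyclic homology of tensor algebras (compare [Lo]). For $k\ge1$, define
$$H_0(\mathfrak g,\mathrm{Sym}^k\mathfrak g)\longrightarrow H_1(\mathfrak g,\mathrm{Sym}^{k-1}\mathfrak g),\qquad z_1\cdots z_k\mapsto\sum_iz_i\otimes z_1\cdots\widehat{z_i}\cdots z_k.$$
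Let $|z|$ be the arity of $z$. The map $z\otimes f\mapsto|z|\,zf$ sends boundaries to zero in $H_0$, since arity is a derivation. The composite of the two maps is multiplication by total arity, so the first map is injective.

Freeness gives $H_0(\mathfrak g,M)-H_1(\mathfrak g,M)=(1-tY)M$ on characters. For $M=\mathrm{Sym}\,\mathfrak g$ this equals $1$, so all of our injections are isomorphisms. Telescoping, $H_1(\mathfrak g,\mathrm{Sym}^{k-1}\mathfrak g)$ has character $(1-tY)\sum_{j\ge k}h_j[tZ]$. It follows that the bundle
$$\mathcal H=\bigoplus_{k\ge1}\mathcal T^{-k}\otimes H_1(\mathfrak g,\mathrm{Sym}^{k-1}\mathfrak g)$$
has character (3.2).

Let $\mathfrak I$ be the augmentation ideal of the enveloping algebra of $\mathfrak g$. Then $H_1(\mathfrak g,M)$ embeds in $\mathfrak I\otimes_{\mathfrak g}M$. Filtering the free module $\mathfrak I$ by the arity of its generators gives an equivariant filtration of $\mathfrak I\otimes_{\mathfrak g}M$ with associated graded $\mathcal T\otimes\mathcal Y\otimes M$.

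Now $\mathcal T\otimes\mathcal Y\le0$ and $\mathrm{Sym}^{k-1}\mathfrak g\le1-k$. Thus $\mathcal H\le1$, and (2.5) applies. The constant term of $\mathcal P$ is $\sum_j\sigma_{j,0}$, which is also positive. ∎

## 5. Large cores

We prove a little more than eventual positivity, for use in Section 6.

**Theorem 5.1.** *Let $X$ be a finite sum of terms $\sigma_{i,j}x^k$ with $i\le k-2$ and $i+j>k$. Then $Q_n\ge(Xw)_n$ for all sufficiently large $n$.*

Both sides involve only those $\sigma_{a,b}$ for which $r=a+b-n$ satisfies $0\le r\le b-2$. We treat large $b$ in §5.3 and bounded $b$ in §5.4. The letters $c$ and $C$ denote positive constants that may change from line to line.

### 5.1. Dimensions

Put
$$f_m=\delta_m-(-1)^m\frac{q^{\lceil m/2\rceil}}{1-q},\qquad\varphi_m=\frac{f_m(q)f_m(t)}{m!}.$$
By (2.3), we have $f_m=0$ for $m\le3$, and
$$f_{m+1}=q\big((m-1)f_m+mf_{m-1}\big)+[m\text{ odd}]\,(m-1)q^{(m+1)/2}.\tag{5.1}$$
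Thus $f_4=2q^2$, $f_5=6q^3$, $f_6=14q^3+24q^4$ and $f_7=106q^4+120q^5$.

Write $f_m^{(i)}$ for the coefficient of $q^{m/2+i}$. Induction gives the following facts.

- The coefficients of $f_m$ are positive in degrees between $m/2$ and $m-2$, and zero elsewhere.
- We have $f_m(1)\le m!/2$.
- We have $f_m^{(0)}=(m-1)!!-1$ for even $m$, and $f_m^{(1/2)}\ge m!!$ for odd $m\ge7$.

**Lemma 5.2.** *For $m\ge4$ we have $\varphi_m\ge0$,*
$$\varphi_{m+1}\ge\frac m4\,\beta\,\varphi_m,\qquad\varphi_{m+2}\ge\frac m4\,\beta u\,\varphi_m.$$

*Proof.* For a polynomial $f$ with positive coefficients on an interval of degrees, let $\rho_f(a)$ be the ratio of its coefficients in degrees $a+1$ and $a$. Take it to be $\infty$ below the interval and $0$ above. Write $f\prec g$ if
$$\rho_g(a)\ge\rho_f(a)\ge\rho_g(a+1)\quad\text{for all }a.$$
For fixed $g$, this condition is preserved under sums of such $f$. It implies $g\prec g$ and $g\prec qf$. It also implies that $f(q)f(t)$, $g(q)g(t)$ and
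$$\{f,g\}=f(q)g(t)+g(q)f(t)$$
are positive.

Put $g_m=\frac m2f_{m-1}+[m\text{ odd}](m-1)q^{(m-1)/2}$, so that
$$f_{m+1}=q\Big((m-1)f_m+\frac m2f_{m-1}+g_m\Big).$$
We claim that $f_{m-1}\prec f_m$ implies $g_m\prec f_m$. Only the lowest ratio, for odd $m$, needs checking. There it suffices to show that
$$\Delta_m:=f_{m-1}^{(1)}f_m^{(1/2)}-f_{m-1}^{(0)}f_m^{(3/2)}\ge2f_m^{(3/2)}.$$
This holds for $m=5,7$. For $m\ge9$, two applications of (5.1) give
$$\Delta_m=(m-1)\Big[(m-3)\big(f_{m-2}^{(1/2)}\big)^2+(m-2)\Delta_{m-2}-(m-3)f_{m-2}^{(3/2)}\Big].$$
By induction, $\Delta_m\ge(m-1)(m-3)((m-2)!!)^2\ge m!$. This proves the claim.

Since $f_4\prec f_5$, we obtain $f_{m-1}\prec f_m$ for all $m\ge5$. Expanding products and discarding positive terms,
$$f_{m+1}(q)f_{m+1}(t)\ge\beta(m-1)^2f_m(q)f_m(t)+\tfrac12\beta\,m(m-1)\{f_m,f_{m-1}\},$$
$$\{f_m,f_{m-1}\}\ge(m-2)\,u\,f_{m-1}(q)f_{m-1}(t).$$
Dividing by factorials gives the lemma. ∎

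### 5.2. Nonidentity classes

Let $v=x/(1-ux)$, and let $\mathrm{Cat}$ be the Catalan generating function. Then $w=v\,\mathrm{Cat}(\beta v^2)$, and
$$\Xi=\frac xw\Big(\sum_m\frac{\delta_m(q)\delta_m(t)}{m!}w^m\Big)K,\qquad K=\prod_{d\ge2}\sum_m\frac{c_{d,m}(q)c_{d,m}(t)}{d^mm!}w_d^m.$$
Expand $K$ in the monomials $q^it^jp_\nu[v]$. These satisfy $|\nu|/2\le i,j\le|\nu|$. Let $\kappa_{k,r}$ be the sum of the absolute values of the coefficients with $|\nu|=k$ and $i+j=k+r$.

**Lemma 5.3.** *We have $\sum_k\kappa_{k,0}3^{-k/2}<1.7$. For every $B>0$,*
$$\sum_{k,r}\kappa_{k,r}\frac{B^r}{r!}\,3^{-k/2}<\infty.$$

*Proof.* We use Mehler's formula in the following form. If $H_0=1$ and $H_{m+1}=AH_m+mdH_{m-1}$, then for $0\le y<1$,
$$\sum_m\frac{H_m^2\,y^m}{d^mm!}=(1-y^2)^{-1/2}\exp\frac{A^2y}{d(1-y)}.\tag{5.2}$$

Let $\hat c_{d,m}(z)=\sum_i\big|[q^{dm/2+i}]c_{d,m}\big|z^i$. Put $y_d=\lambda^d\,\mathrm{Cat}(\lambda^{2d})$. Coefficientwise in $\lambda$,
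$$\sum_{k,r}\kappa_{k,r}z^r\lambda^k\le\prod_{d\ge2}\sum_m\frac{\hat c_{d,m}(z)^2}{d^mm!}\,y_d^m.$$

At $z=0$, recursion (2.4) gives $\hat c_{d,m}\le H_m$, with $A=1$ for even $d$ and $A=0$ for odd $d$. When $\lambda^2=1/3$ we have $y_2<0.382$ and $y_d<1.05\cdot3^{-d/2}$ for $d\ge3$. The logarithm of the product of the values (5.2) is then below $0.39+0.04+0.05$. This proves the first claim.

For the second, fix $k\ge1$ and take $z=\varepsilon/\sqrt k$ with $\varepsilon\le1/4$. For $md\le k$, recursion (2.4) gives $\hat c_{d,m}\le H_m$ with $A=2+\varepsilon\sqrt k$. Evaluating (5.2) at $\lambda^2=2/5$, where $y_2=1/2$, we get
$$\sum_r\kappa_{k,r}\frac{B^r}{r!}\le e^{B/z}\sum_r\kappa_{k,r}z^r\le C\,e^{B\sqrt k/\varepsilon+C\varepsilon^2k}\,(5/2)^{k/2}.$$
The constant $C$ is independent of $\varepsilon$, so a small $\varepsilon$ gives convergence. ∎

### 5.3. The case of large $b$

**The main term.** Put $R_{m_0}=\sum_{m\ge m_0}\varphi_m\,xw^{m-1}$ and $R=R_4$.

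We have $v\le w$. Also $\beta v^2w^l\le\frac13w^l$ for $l\ge3$, because consecutive coefficients of $\mathrm{Cat}^l$ have ratio
$$\frac{(2j+l)(2j+l+1)}{(j+1)(j+l+1)}\ge3.$$

By (2.1), $|p_\nu[v]|\le v^{|\nu|}$. So each symmetrized monomial of $K$ counted by $\kappa_{k,r}$ is bounded by
$$u^e\beta^\ell v^k=(\beta v)^{r-e}(\beta uv^2)^e(\beta v^2)^{\ell-r},$$
for some $e$ and $\ell$ with $0\le e\le r\le\ell$ and $k=2\ell+e-r$. Applying Lemma 5.2 a total of $r$ times gives
$$u^e\beta^\ell v^kR_{m_0}\le\begin{cases}3^{-k/2}R_{m_0}&r=0,\\[2pt]\dfrac{12^r}{m_0\,r!}\,3^{-k/2}R_{m_0}&r\ge1.\end{cases}\tag{5.3}$$
By Lemma 5.3, we may therefore fix $m_0$ so large that
$$R_{m_0}K\ge\tfrac14R_{m_0}.\tag{5.4}$$

From now on, let $k=2\ell+e-r$ and $\mathsf m_{r,e,\ell}=u^e\beta^\ell xv^{k-1}$. Sums run over $0\le e\le r$ and $k\ge2$.

For $m\ge2$, the coefficient of $\beta^{(k-m)/2}xv^{k-1}$ in $xw^{m-1}$ is
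$$\frac{m-1}{k-1}\binom{k-1}{(k-m)/2},$$
when $k\equiv m\pmod 2$. This is at most $Cm2^kk^{-3/2}$, and it is at least $cm2^kk^{-3/2}$ when $m\le2\sqrt k$.

For even $m\ge4$ we have $(f_m^{(0)})^2/m!\ge c/\sqrt m$. Hence the excess-zero part of $R$ is at least $c\sum_{\ell\ge2}2^kk^{-1}\mathsf m_{0,0,\ell}$. Apply (5.3) with $\ell=r$ and $m_0=4$, and average over $e$. This gives
$$R\ge\sum_{r,e}\ \sum_{\ell\ge r+2}c^{r+1}\,r!\,\frac{2^k}k\,\mathsf m_{r,e,\ell}.\tag{5.5}$$

**The remainder.** Write
$$\Xi-R_{m_0}K=\frac xw\Big(\sum_m\tau_mw^m\Big)K.$$
Recursion (5.1) gives $\sum_if_m^{(i)}4^{-i}\le C(3/4)^mm!$. Therefore the absolute values of the coefficients of weight $m+r$ in $\tau_m$ sum to at most $C8^r(3/4)^m$. Every monomial of $\tau_m$ has degree at least $m/2$ in each of $q$ and $t$.

Expand the remainder in the series $(x/v)p_\mu[v]$, using $x/w=(x/v)(1-\beta vw)$ when $m=0$. For nonempty $\mu$,
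$$|(x/v)\,p_\mu[v]|\le xv^{|\mu|-1}.$$
This is clear if $\mu$ has a part $1$. Otherwise it follows from $(1+ux)/(1-u^dx^d)\le1/(1-ux)$ for $d\ge2$.

Now convolve the bounds on $\tau_m$ and on the coefficients of $xw^{m-1}$ with Lemma 5.3. For every $B>0$ there is a constant $C_B$ such that, in arities at least two,
$$|\Xi-R_{m_0}K|\le\sum_{r,e,\ell}C_B\,\frac{r!}{B^r}\,\frac{2^k}{k^{3/2}}\,\mathsf m_{r,e,\ell}.\tag{5.6}$$
Here we used $(k/(k-j+1))^{3/2}2^{-j}\le C3^{-j/2}$ for $j\le k$, and $\sum_{s\le r}8^{r-s}s!B^{-s}\le e^{8B}r!B^{-r}$.

The finite sum $R-R_{m_0}$ satisfies a bound of the same form. So does $Xw$, since $uxw\le w$ gives $\sigma_{i,j}x^hw\le\beta^jx^{h-i+j}w$.

**The comparison.** Fix $n,a,b$ with $0\le r=a+b-n\le b-2$. Put $J=a+b-2\ell$. The coefficient of $\sigma_{a,b}x^n$ in $2^k\mathsf m_{r,e,\ell}$ is
$$\Theta_{e,\ell}=2^k\binom{n-2}{k-2}\frac{(a-b+1)\,J!}{(a-\ell+1)!\,(b-\ell)!}.$$
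Theorem 4.4 gives $Q_n\ge\Xi_n$. By (5.4)–(5.6),
$$(Q-Xw)_n^{(a,b)}\ge r!\,x^n\Big(c^{r+1}\sum_e\sum_{\ell\ge r+2}\frac{\Theta_{e,\ell}}k-\frac{C_B}{B^r}\sum_e\sum_\ell\frac{\Theta_{e,\ell}}{k^{3/2}}\Big),\tag{5.7}$$
where $c$ does not depend on $B$. When the denominator is nonzero,
$$\frac{\Theta_{e,\ell}}{\Theta_{e,\ell+1}}=\frac{k(k-1)}{4(a-\ell+1)(b-\ell)}\cdot\frac{\binom Je}{\binom{J-2}e}.\tag{5.8}$$

We claim that the second double sum in (5.7) is at most $C^{r+1}$ times the first, with $C$ independent of $B$.

- If $n<2r+4$, then every $\Theta_{e,\ell}$ is at most $C^{r+1}$, while $\Theta_{0,r+2}\ge1$.
- If $n\ge2r+4$, take $\ell<r+2$ and put $s=r+2-\ell$. Multiplying $s$ instances of (5.8) gives
$$\frac{\Theta_{e,\ell}}{\Theta_{e,r+2}}\le\frac{(2r+4)^{2s}}{s!^2}\binom{e+2s}e\le C^{r+1}.$$

This proves the claim. Choose $B=2C/c$. Then (5.7) is positive for all $r$ beyond some $r_0$.

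Now fix $r\le r_0$. For a large enough $\ell_0$, each negative term with $\ell\ge\ell_0$ is at most half of the corresponding positive term. For each fixed $\ell<\ell_0$, the ratio (5.8) tends to zero as $b\to\infty$, uniformly in $a\ge b$. So the finitely many remaining negative terms are also absorbed when $b$ is large.

We conclude that there is a $b_0$ such that $(Q-Xw)_n^{(a,b)}\ge0$ for all $b\ge b_0$ and all $n$.

### 5.4. The case of bounded $b$

Fix $b$ and $r$ with $0\le r\le b-2$, and let $n\to\infty$. By (3.1),
$$(1-t/q)\,Q=(1-t/q)\,\frac xw\sum_m\mathbb B_m[w]+\frac tq\,\frac{\mathrm{Exp}(-tZ)}{1-t},\tag{5.9}$$
where
$$\mathbb B_m=\bar D_m(q)*\bar D_m(t)-\frac{(-q)^m}{1-q}\,e_m*\bar D_m(t/q).$$
We extract the coefficient of $q^at^b$.

Since $\mathrm{Exp}(-tZ)=1-tY$, the last term of (5.9) contributes minus the coefficient of $q^{a+1}t^{b-r-2}$ in $Y_n$. This coefficient is a quotient of the corresponding weight space of $\mathcal Z_n$. By Proposition 4.2, it is at most $Cn^{2b-4}x^n$. The same bound holds for $Xw$, because $X$ is divisible by $t^3$.

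The coefficient of $t^h$ in $\mathbb B_m$ vanishes unless $m\le2h$, so only finitely many $m$ matter. For $m=2h$, this coefficient is zero if $h\le1$. If $h\ge2$, its graded dimension is $(m-1)!!\,f_m(q)$.

Set $q=1$ and $p_d=x^d$. The coefficient of $t^j$ in $w$ or $w_d$ is then a rational function with nonnegative Taylor coefficients. Its poles lie on $|x|=1$ and have order at most $2j+1$, with equality for $w$. Consider a term $t^hp_\mu$ of $\mathbb B_m$ and its contribution to the coefficient of $t^b$.

- If $\mu=1^m$, the pole at $x=1$ has order at most $m-1+2(b-h)\le2b-1$. Equality requires $m=2h$. In that case the leading coefficient is a positive multiple of $f_{2h}^{(r)}$. This is nonnegative, and it is positive for $h=b$.
- If $\mu\ne1^m$ has a part $1$, the pole order is at most $\ell(\mu)-1+2(b-h)\le2b-2$.
- If $\mu$ is nonempty with no part $1$, then $\ell(\mu)\le h$ and $h\ge2$. Bounding the coefficients of $x/w$ by those of $1+ux+\beta xw$, the pole order is at most $\ell(\mu)+2(b-h)\le2b-2$.

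The term $-t/q$ in the factor $1-t/q$ contributes only poles of lower order. Using $|p_\mu|\le x^n$, we obtain
$$(Q-Xw)_n^{(a,b)}\ge\big(c\,n^{2b-2}-C\,n^{2b-3}\big)x^n.$$
This is positive for large $n$. Only finitely many pairs $(b,r)$ have $b<b_0$, so Theorem 5.1 follows. ∎

## 6. Consequences

### 6.1. Proofs of the main theorems

Theorem 1.2 combines Proposition 4.2, Theorem 4.4 and Theorem 5.1 with $X=0$.

*Proof of Theorem 1.3.* Choose $N_0$ so that $Q_k\ge0$ for all $k\ge N_0$. Part (2) follows from (1.2) for any $N\ge N_0$.

For $b=2$, only components $Q_k^{(a',b')}$ with $b'\le2$ can contribute to (1.1). By Proposition 3.3, these are the representations $D_k^{k-2}\otimes D_k^2$. This proves the last statement.

For part (1), recall that $\mathcal P_n$ has negative excess. So in degrees at least $n$, we need only consider $\sum_jQ\,h_j[Z]$.

Let $n\ge N_0$. A term $Q_k\,h_j[Z]$ with $k<N_0$ can contribute only if $1\le j\le N_0$, and only through the part of $Q_k$ of positive excess. By Proposition 3.3, the sum of these parts over $k<N_0$ is at least $-X$, for some $X$ as in Theorem 5.1 with arities below $N_0$. Choose $N_1\ge N_0$ so that $Q_k\ge(Xw)_k$ for all $k\ge N_1$.

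Suppose $n\ge N_0+N_0N_1$. In arity $n$, every product in $X\,h_j[Z]$ with $1\le j\le N_0$ contains a factor $Z_l$ with $l\ge N_1$. Since $Z\le w$,
$$(X\,h_j[Z])_n\le\Big(\sum_{k\ge N_1}(Xw)_k\,h_{j-1}[Z]\Big)_n\le\Big(\sum_{k\ge N_1}Q_k\,h_{j-1}[Z]\Big)_n.$$
Thus each possibly negative term is absorbed by a different positive term. ∎

**Example 6.1.** For $k\le6$, Proposition 3.3 shows that every component of $Q_k$ is a representation, except possibly
$$Q_6^{(3,3)}=D_6^3*D_6^3-D_6^4*D_6^2-x\,(D_5^3*D_5^3).$$
By (2.2), this has dimension $1444$. Its other nonzero character values are:

| Class | $21^4$ | $2^21^2$ | $2^3$ | $31^3$ | $321$ | $3^2$ | $51$ | $6$ |
|---|---|---|---|---|---|---|---|---|
| Size | 15 | 45 | 15 | 40 | 120 | 40 | 144 | 120 |
| Value | 4 | −4 | −20 | 1 | 1 | 7 | −1 | 1 |

The absolute values sum to $1244<1444$ over the nonidentity elements. Hence $Q_k\ge0$ for all $k\le6$.

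### 6.2. Further questions

1. Is $Q_k$ positive for every $k$? Explicit constants in Section 5 would turn this, and so Conjecture 1.1, into a definite computer calculation.
2. Does $Q$ have a natural $GL_2$-equivariant model, as $Z$ and $\mathcal P$ do?
3. Are Brauner's Type $B$ lifts [B] strongly equivariantly log concave? Is there a signed analog of $\mathcal Z$?
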